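# A sharp critical threshold for the pressureless Euler/compressible Navier–Stokes system with large data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi and Kwon proved global existence for the pressureless Euler/isentropic Navier–Stokes system on $\mathbb T^3$ for data close to $(0,0,1,0)$ in high Sobolev norms. We treat data of any size, in any dimension $d\ge2$, provided that the ratio of the energy to the viscosity is small. In this regime we find the threshold for global regularity. If the eigenvalues of the initial particle velocity gradient stay away from $(-\infty,-1]$, the solution is global and the velocities align exponentially fast. For a generic particle velocity violating this condition, the solution breaks down in finite time. The particle density may be large, unbounded and discontinuous, and it may vanish.

## 1. Introduction

On $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, $d\ge2$, consider

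$$
\begin{aligned}
&\rho_t+\operatorname{div}(\rho u)=0, && u_t+u\cdot\nabla u=v-u,\\
&q_t+\operatorname{div}(qv)=0, && q(v_t+v\cdot\nabla v)+\nabla P(q)+Lv=\rho(u-v).
\end{aligned}\tag{1.1}
$$

Here $L=-\mu\Delta-(\mu+\lambda)\nabla\operatorname{div}$, with $\mu>0$ and $\nu:=2\mu+\lambda>0$. The pressure is any $P\in C^\infty(0,\infty)$ with $P'>0$, and $\int q_0=1$. Where $\rho>0$, the equation for $u$ is equivalent to the conservative momentum equation used in [CK].

### 1.1 Previous results

Choi and Kwon [CK] took $d=3$, $P=q^\gamma$, $s>5/2$ and $\min\rho_0>0$. They proved global existence and exponential alignment when

$$\|\rho_0\|_{H^s}+\|u_0\|_{H^{s+2}}+\|q_0-1\|_{H^{s+1}}+\|v_0\|_{H^{s+1}}$$

is small. The strongest later results that we know are the following.

* Guo, Wu and Zhang [GWZ] treat small perturbations, in $\mathbb R^3$, of a constant state with positive particle density.
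* Li, Shou and Zhang [LSZ] treat small perturbations of $(0,0,1,0)$ in critical Besov spaces on $\mathbb R^d$, uniformly in the relaxation time. They also survey earlier work, including that of Li, Tang and Zhang on far-field vacuum.
* For an *incompressible* fluid in $\mathbb R^3$, Danchin [D] allows any $0\le\rho_0\in L^1\cap L^\infty$. He requires the fluid velocity to be small and the particle velocity to be small in $C^{0,1}$. See also [Le], and [JK] for a non-Newtonian fluid on $\mathbb T^3$.

With the relaxation time normalised to one, all these theorems require $\nabla u_0$ to be small. Those for a compressible fluid also require both densities to be close to constants. Non-existence of classical solutions is known for data with vacuum; see [LWZ] and the references in [LSZ]. We know of no earlier large-data or sharp threshold theorem for (1.1) with $d\ge2$.

### 1.2 Setting

We write $\|\cdot\|_p$ for the $L^p(\mathbb T^d)$ norm and $\bar h$ for the mean of $h$. Matrices carry the operator norm. Fix

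$$d<p<r\le\infty,\qquad 0<\sigma<1,\qquad a=\tfrac12-\tfrac\sigma4,\qquad \mathcal B=B^{\sigma/2}_{p,2}(\mathbb T^d).$$

Define

$$\mathbb F_T=\{g: t^ag\in L^2(0,T;L^p)\},\qquad \mathbb E_T=\{v\in C([0,T];\mathcal B): v_t,\nabla^2v\in\mathbb F_T\},$$

with their natural norms. Since $a<1/2$, we have $\mathbb E_T\subset L^1(0,T;W^{2,p})\subset L^1(0,T;C^1)$.

A *strong solution* on $[0,T]$ is a distributional solution of (1.1) with

$$0\le\rho\in L^\infty(0,T;L^p),\quad u\in L^\infty(0,T;W^{1,\infty}),\quad \log q\in L^\infty(0,T;W^{1,p}),\quad v\in\mathbb E_T .$$

The classical solutions of [CK] are strong solutions. Proposition 7 below gives a unique maximal strong solution, whose lifespan we call $T^*$.

Let $\mathcal D_M$ be the set of data with $\rho_0\ge0$, $\int q_0=1$ and

$$\|\rho_0\|_r+\|u_0\|_{W^{1,\infty}}+\|\log q_0\|_{W^{1,p}}+\|v_0\|_{W^{\sigma,p}}\le M.$$

A suitable choice of $p,\sigma$ admits any $v_0\in H^s$ with $s>d/2-1$. Put

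$$v_\infty=\frac{\int(\rho_0u_0+q_0v_0)}{1+\int\rho_0},\qquad E(t)=\int\Big(\tfrac12\rho|u-v_\infty|^2+\tfrac12q|v-v_\infty|^2+\Pi(q)\Big),$$

where $\Pi''(q)=P'(q)/q$ and $\Pi(1)=\Pi'(1)=0$. Write $E_0=E(0)$.

### 1.3 New results

**Theorem 1 (global existence).** *Let $M,\delta,\mu_0,\beta>0$. There are $\varepsilon,c,C>0$, depending only on these numbers and on $d,p,r,\sigma,P$, with the following property. Let $\mu\ge\mu_0$, $\nu=\beta\mu$ and $T_0\in(0,\infty]$. Suppose that the data belong to $\mathcal D_M$ and satisfy*

$$\det\big(I+(1-e^{-t})\nabla u_0(y)\big)\ge\delta\quad\text{for a.e. }y\text{ and all }0\le t<T_0,\tag{1.2}$$

$$E_0\le\varepsilon\mu .\tag{1.3}$$

*Then $T^*\ge T_0$, and for $t<T_0$,*

$$\|\rho(t)\|_r\le C\|\rho_0\|_r,\qquad C^{-1}\le q\le C,\qquad E(t)\le3E_0e^{-ct/\mu},$$

$$\|u(t)-v_\infty\|_{W^{1,\infty}}+\|q(t)-1\|_{W^{1,p}}+\|v(t)-v_\infty\|_{\mathcal B}\le Ce^{-ct/\mu}.$$

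*If $T_0=\infty$, the solution is global and $\rho(t,\cdot+tv_\infty)$ converges in $L^p$ as $t\to\infty$.*

For $T_0=\infty$, condition (1.2) holds with some $\delta>0$ exactly when the eigenvalues of $\nabla u_0$ stay at a positive distance from $(-\infty,-1]$. Condition (1.3) holds for small energy at any fixed viscosity. It also holds for **all** data in $\mathcal D_M$ once $\mu$ is large.

**Theorem 2 (classical solutions).** *Under the hypotheses of Theorem 1 with $T_0=\infty$, let $s>d/2$. Suppose that the data belong to*

$$\mathcal H^s=H^s\times H^{s+2}\times H^{s+1}\times H^{s+1},$$

*with no restriction on their $\mathcal H^s$ norm. Then $(\rho,u,q,v)$ is bounded and continuous from $[0,\infty)$ to $\mathcal H^s$, and $v-v_\infty\in L^2(0,\infty;H^{s+2})$. Moreover,*

$$\|u-v_\infty\|_{H^{s+2}}+\|q-1\|_{H^{s+1}}+\|v-v_\infty\|_{H^{s+1}}$$

*decays exponentially.*

Theorems 1 and 2 contain the main theorem of [CK]. Its small data satisfy (1.2) and (1.3). Its Lyapunov functional is equivalent to $E$, because with $m_c=\overline{\rho u}/\bar\rho$ and $j_c=\overline{qv}$,

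$$2E=\int\rho|u-m_c|^2+\int q|v-j_c|^2+\frac{\bar\rho}{1+\bar\rho}|m_c-j_c|^2+2\int\Pi(q).$$

Next we show that the spectral condition is sharp. Call a real matrix *supercritical* if it has real eigenvalues and the least of them, $\zeta$, is algebraically simple and less than $-1$. Put

$$t_*(\zeta)=\log\frac{\zeta}{1+\zeta}.$$

**Theorem 3 (breakdown).** *Let $B_0$ be supercritical with least real eigenvalue $\zeta$, and let $\tau>0$. There is $\kappa=\kappa(B_0,\tau)>0$ such that every maximal strong solution with*

$$E_0<\kappa\min(\mu,\nu)\,\big|\{y:|\nabla u_0(y)-B_0|\le\kappa\}\big|\tag{1.4}$$

*has $T^*\le t_*(\zeta)+\tau$.*

No other norm of the data enters (1.4).

Call $U\in C^1(\mathbb T^d;\mathbb R^d)$ *subcritical* if no $\nabla U(y)$ has an eigenvalue in $(-\infty,-1]$. Call it *supercritical* if some $\nabla U(y)$ is a supercritical matrix.

**Corollary 4 (the threshold).** *The subcritical and supercritical fields form two open sets whose union is dense in $C^1$.*

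*Fix $U,M,\mu_0,\beta$. Consider a sequence of problems with data in $\mathcal D_M$, $\mu\ge\mu_0$, $\nu=\beta\mu$ and $E_0/\mu\to0$. Suppose $u_0(x)=k^{-1}U(kx)$, where the integer $k\ge1$ may vary along the sequence.*

1. *If $U$ is subcritical, then eventually $T^*=\infty$.*
2. *If $U$ is supercritical, then eventually $T^*<\infty$.*
3. *Let $\zeta$ be the least real eigenvalue of $\nabla U(y)$ over all $y$. If $\zeta<-1$ and $\zeta$ is a simple eigenvalue at some point, then $T^*\to t_*(\zeta)$.*

The corollary covers three regimes:

* arbitrary fixed data, with $\mu\to\infty$;
* fixed viscosity, $u_0=U$ and $(q_0,v_0)=(1,0)$, with particle mass tending to zero;
* fixed viscosity, arbitrary fixed $\rho_0$ and $(q_0,v_0)=(1,0)$, with $k\to\infty$.

In particular, smooth solutions with positive densities and arbitrarily small energy can break down. We do not decide the nowhere dense set of remaining fields $U$. We make no claim when $E_0/\mu$ is large, or for the whole space.

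### 1.4 Method and credit

For the uncoupled equation $u_t+u\cdot\nabla u=-u$, the threshold is classical; see Liu and Tadmor [LT]. The issue is whether it survives the coupling.

For existence we use several known ideas:

* the effective velocity of Hoff [Ho] and Haspot [Ha];
* the corrected energy of [FZZ, CK];
* a logarithmic estimate as in [BKM];
* a bootstrap between energy decay and a density bound, as in [CK, HMM, D].

Large viscosity has been used for the Navier–Stokes equations alone, for example in [DZZ, DM]. In our setting $\int_0^\infty\|\nabla v\|_\infty dt$ need not be small. We show that it is bounded, and small on each unit time interval, and that this suffices.

Near a breakdown the particle density is uncontrolled, so perturbative estimates on $\nabla v$ are unavailable. We show instead that preventing a particle Jacobian from vanishing costs a definite amount of viscous dissipation along that trajectory (Lemma 8).

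## 2. Preliminaries

### 2.1 Inequalities

Standard interpolation gives $\theta\in(0,1)$ such that

$$
\|h\|_{W^{1,\infty}}\le C\|h\|_2^\theta\|h\|_{W^{2,p}}^{1-\theta},\qquad
\|h\|_{\mathcal B}\le C\|h\|_2^\theta\|h\|_{W^{\sigma,p}}^{1-\theta},\qquad
\|h\|_p\le\|h\|_1^\theta\|h\|_r^{1-\theta}.\tag{2.1}
$$

Define $p^*$ by $1/p+1/p^*=1/2$. Then $H^1\subset H^{d/p}\subset L^{p^*}$.

For every $K\ge2$,

$$\|\nabla^2\Delta^{-1}(h-\bar h)\|_\infty\le C\big(\|h\|_\infty\log K+K^{-1}\|\nabla h\|_p\big).\tag{2.2}$$

Indeed, the dyadic block at frequency $2^j$ is bounded by $C\min(\|h\|_\infty,2^{-j(1-d/p)}\|\nabla h\|_p)$, and one sums over $j\ge0$.

### 2.2 The linear Lamé system

We use the following maximal regularity theorem for normally elliptic systems, with time weights; see [DHP] and [PS, §3.5 and Chapter 6].

> If $q$ is continuous and positive on $[0,T]\times\mathbb T^d$, then $w\mapsto(qw_t+Lw,\,w(0))$ is an isomorphism from $\mathbb E_T$ onto $\mathbb F_T\times\mathcal B$.

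It applies because the symbol of $q^{-1}L$ is symmetric and positive definite, and $\mathcal B=(L^p,W^{2,p})_{1/2-a,2}$.

Write $q\in\mathcal Q_R$ if, for all $t,t'$,

$$\|\log q(t)\|_{W^{1,p}}\le R,\qquad \|q(t)-q(t')\|_{H^{-1}}\le R|t-t'|^{1/2}.$$

On $[0,2]\times\mathbb T^d$, this set is compact in the uniform norm. The isomorphism depends continuously on $q$ in that norm, so its inverse is bounded uniformly on $\mathcal Q_R$. For $T<2$, extend $q$ constantly in time and the source by zero. Thus, for fixed $L$,

$$\|w\|_{\mathbb E_T}\le C_R\big(\|w(0)\|_{\mathcal B}+\|qw_t+Lw\|_{\mathbb F_T}\big),\qquad q\in\mathcal Q_R,\quad T\le2.\tag{2.3}$$

We need a version that is uniform in $T$ and $\mu$. Set $\psi(t)=\min(\mu t,1)^a$.

**Lemma 5.** *Let $\mu\ge\mu_0$, $\nu=\beta\mu$ and $q\in\mathcal Q_R$. There are $c_0,C>0$, independent of $T$ and $\mu$, such that every solution $w\in\mathbb E_T$ of $qw_t+Lw=g$ satisfies, for $0\le\omega\le c_0\mu$,*

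$$\sup_{t\le T}e^{\omega t}\|w-\bar w\|_{\mathcal B}+\mu^{1/2}\|\psi e^{\omega t}\nabla^2w\|_{L^2L^p}\le C\big(\|w(0)\|_{\mathcal B}+\mu^{-1/2}\|\psi e^{\omega t}g\|_{L^2L^p}\big).$$

*Proof.* Using $\mu t$ as the time variable, we may assume $\mu=1$. Let $\mathcal N$ be the bracket on the right. Estimate (2.3) handles $t\le2$. If $T>2$, it also gives $t_1\in(\frac12,1)$ with $\|w(t_1)\|_{H^1}\le C\mathcal N$.

For $t\ge t_1$, test the equation with $Lw/q$:

$$\frac d{dt}\langle Lw,w\rangle+\int\frac{|Lw|^2}q\le\int\frac{|g|^2}q .$$

We have $\|Lw\|_2\ge c\|w-\bar w\|_{H^2}$. Hence, for $\omega\le c_0$ with $c_0$ small, this inequality and the equation give

$$\int_1^Te^{2\omega t}\big(\|w-\bar w\|_2^2+\|w_t\|_2^2\big)dt\le C\mathcal N^2.\tag{2.4}$$

Put $\tilde w=w-\bar w$. For an integer $k\ge1$, let $\chi(t)=\min(t-k,1)$ on $[k,k+2]$. All intervals are intersected with $[0,T]$. Then

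$$q(\chi\tilde w)_t+L(\chi\tilde w)=\chi(g-q\bar w')+q\chi'\tilde w,$$

and $\chi\tilde w$ vanishes at $t=k$. By (2.3),

$$\sup_{[k+1,k+2]}\|\tilde w\|_{\mathcal B}^2+\int_{k+1}^{k+2}\|\nabla^2w\|_p^2\le C\int_k^{k+2}\big(\|g\|_p^2+\|w_t\|_2^2+\|\tilde w\|_p^2\big).$$

Multiply by $e^{2\omega k}$ and sum over $k$. Use $\|\tilde w\|_p\le\eta\|\nabla^2w\|_p+C_\eta\|\tilde w\|_2$ with $\eta$ small to absorb the second derivatives. Then apply (2.4). ∎

### 2.3 Energy and the particle flow

Let $X(t,y)$ be the flow of $u$ for a strong solution. It is bi-Lipschitz in $y$, and

$$\ddot X+\dot X=v(t,X),\qquad X(0)=y,\quad\dot X(0)=u_0(y).\tag{2.5}$$

At each point $y$ where $u_0$ is differentiable, $J=\nabla_yX$ solves

$$\ddot J+\dot J=AJ,\qquad J(0)=I,\quad\dot J(0)=B,\tag{2.6}$$

with $A=\nabla v(t,X(t,y))$ and $B=\nabla u_0(y)$. Moreover,

$$j:=\det J>0,\qquad\rho(t,X)=\rho_0/j,\qquad\nabla u(t,X)=G:=\dot JJ^{-1}.\tag{2.7}$$

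Both masses and the total momentum are conserved. Testing the fluid equation with $v-v_\infty$ and (2.5) with $\rho_0(\dot X-v_\infty)$ gives

$$E'=-D,\qquad D:=\langle Lv,v\rangle+\int\rho|u-v|^2,\qquad\langle Lv,v\rangle\ge\min(\mu,\nu)\|\nabla v\|_2^2.\tag{2.8}$$

**Lemma 6.** *Given $M,\delta>0$, there are $\eta_0,C>0$ with the following property. Let $J$ be an invertible solution of (2.6) on $[0,T]$, where $|B|\le M$ and $\det(I+(1-e^{-t})B)\ge\delta$ on $[0,T]$. Suppose that the integral of $|A|$ over every subinterval of length at most one is at most $\eta_0$. Then*

$$|G(t)|\le Ce^{-t/2}+\int_0^te^{-(t-s)/2}|A(s)|\,ds.$$

*Proof.* For $A=0$ the solution is $J^0=I+(1-e^{-t})B$, and $G^0=e^{-t}B(J^0)^{-1}$ satisfies $|G^0|\le C_1e^{-t}$. Fix $t_1>0$ with $C_1e^{-t_1}\le1/16$. On $[0,\min(t_1,T)]$, Gronwall's lemma gives $|J-J^0|+|\dot J-\dot J^0|\le C\eta_0$. Hence $|G-G^0|\le1/16$ there if $\eta_0$ is small.

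For $t\ge t_1$ use $\dot G=-G-G^2+A$. As long as $|G|\le1/2$,

$$|G(t)|\le\tfrac18e^{-(t-t_1)/2}+\int_{t_1}^te^{-(t-s)/2}|A(s)|\,ds\le\tfrac18+3\eta_0.$$

If $\eta_0\le1/12$, the value $1/2$ is never reached. ∎

## 3. Local theory

In this section the viscosities are fixed.

**Proposition 7.** *Suppose that $\rho_0\ge0$ and*

$$\|\rho_0\|_p+\|u_0\|_{W^{1,\infty}}+\|\log q_0\|_{W^{1,p}}+\|v_0\|_{\mathcal B}\le K.$$

*There is a strong solution on $[0,T]$, with $T=T(K)>0$. Strong solutions are unique. Consequently, if $T^*<\infty$, the sum of these four norms of the solution is unbounded as $t\uparrow T^*$.*

*Proof of existence.* Let $T\le1$, and let $\mathcal K$ be the closed ball of radius $R$ in $\mathbb E_T$. It is convex and compact in $C([0,T];L^p)$. For $\tilde v\in\mathbb E_T$,

$$\|\tilde v\|_{L^1W^{2,p}}\le CT^{1/2-a}\|\tilde v\|_{\mathbb E_T},\qquad
\|t^a\tilde v\|_{L^2W^{1,\infty}}\le CT^{\theta/2}\|\tilde v\|_{L^\infty L^p}^\theta\|\tilde v\|_{\mathbb E_T}^{1-\theta}.\tag{3.1}$$

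Given $\tilde v\in\mathcal K$, solve $q_t+\operatorname{div}(q\tilde v)=0$, and solve (2.5) with $\tilde v$ in place of $v$. Take $T$ small in terms of $K$ and $R$. The transport estimate and the bound $\|q_t\|_{H^{-1}}\le CR$ give $q\in\mathcal Q_{R_0}$, with $R_0$ independent of $R$.

By (2.6), $|\dot J|\le C$ and $|J-I|\le1/2$. So $X(t,\cdot)$ is bi-Lipschitz. The functions

$$u=\dot X\circ X^{-1},\qquad\rho=(\rho_0/j)\circ X^{-1}$$

solve the two particle equations with fluid velocity $\tilde v$. They satisfy $\|u\|_{W^{1,\infty}}+\|\rho\|_p\le C(K)$.

Define $\Phi(\tilde v)=v$ by

$$qv_t+Lv=\rho(u-\tilde v)-q\tilde v\cdot\nabla\tilde v-\nabla P(q),\qquad v(0)=v_0.\tag{3.2}$$

By (3.1), the right side has $\mathbb F_T$ norm at most $CT^{\theta/2}(1+R)^2$. By (2.3), $\Phi$ maps $\mathcal K$ into itself if $R=C_{R_0}(K+1)$ and $T$ is small.

Suppose $\tilde v_n\to\tilde v$ in $C([0,T];L^p)$ within $\mathcal K$. By (3.1), the convergence also holds in $L^1C^1$. Thus $q_n,X_n,u_n$ converge uniformly and $\rho_n$ converges weakly. Every limit point of $\Phi(\tilde v_n)$ solves (3.2), so it equals $\Phi(\tilde v)$. Hence $\Phi$ is continuous, and Schauder's theorem gives a fixed point.

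*Proof of uniqueness.* It suffices to show that two solutions with the same data agree for a short time. Denote their differences by $\hat v,\hat q,\hat X$, and put

$$\mathcal N^2=\sup_{t\le T}\|\hat v\|_2^2+\int_0^T\|\hat v\|_{H^1}^2,\qquad h(t)=1+\|v_2\|_{W^{2,p}}+\|\partial_tv_2\|_p.$$

Then $h\in L^1$ and $t^{1/2}h\in L^2$. For small $T$, all maps $\vartheta X_1+(1-\vartheta)X_2$, $0\le\vartheta\le1$, have gradient within $1/2$ of $I$. Composition with them is therefore uniformly bounded on Lebesgue spaces.

We have $\hat q_t+\operatorname{div}(\hat qv_1)=-\operatorname{div}(q_2\hat v)$ and $\|\operatorname{div}(q_2\hat v)\|_2\le C\|\hat v\|_{H^1}$. Also, (2.5) gives

$$|\hat X|+|\partial_t\hat X|\le C\int_0^t|\hat v(s,X_1)|\,ds.$$

Therefore

$$\|\hat q(t)\|_2+\|\hat X(t)\|_{p^*}+\|\partial_t\hat X(t)\|_{p^*}\le Ct^{1/2}\mathcal N.\tag{3.3}$$

With $f_i=\rho_i(u_i-v_i)$,

$$q_1(\hat v_t+v_1\cdot\nabla\hat v)+L\hat v=-\nabla(P(q_1)-P(q_2))-\hat q(\partial_tv_2+v_2\cdot\nabla v_2)-q_1\hat v\cdot\nabla v_2+f_1-f_2.$$

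Test with $\hat v$. The drag term is

$$
\begin{aligned}
\int(f_1-f_2)\cdot\hat v={}&-\int\rho_1|\hat v|^2+\int\rho_0\big(\partial_t\hat X-v_2(X_1)+v_2(X_2)\big)\cdot\hat v(X_1)\,dy\\
&+\int\rho_0\big(\dot X_2-v_2(X_2)\big)\cdot\big(\hat v(X_1)-\hat v(X_2)\big)\,dy.
\end{aligned}
$$

Write the last difference as an integral of $\nabla\hat v$ along the segment from $X_2$ to $X_1$. Hölder's inequality with exponents $p,p^*,2$ and (3.3) bound the last two integrals by $Ct^{1/2}h\,\mathcal N\|\hat v\|_{H^1}$. The pressure term and the $\hat q$ term obey the same bound. The remaining term is at most $Ch\mathcal N^2$. Hence

$$\mathcal N^2\le C\big(T+\|h\|_{L^1(0,T)}+\|t^{1/2}h\|_{L^2(0,T)}\big)\mathcal N^2.$$

Thus $\mathcal N=0$ for small $T$, and (3.3) shows that the solutions agree. The continuation statement follows by restarting near $T^*$. ∎

## 4. Proof of Theorem 1

By Galilean invariance we may assume $v_\infty=0$, after enlarging $M$. Note that $E_0\le C$. Constants in this section are independent of $T$ and of $\mu\ge\mu_0$.

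Define

$$z=\nu^{-1}\nabla\Delta^{-1}\big(P(q)-\overline{P(q)}\big),\qquad w=v-z,\qquad k(t)=\|\nabla^2w(t)\|_p.$$

Since $Lz=-\nabla P(q)$,

$$qw_t+Lw=g:=\rho(u-v)-qv\cdot\nabla v-qz_t.\tag{4.1}$$

The continuity equation shows that $z$, and hence $w$, belongs to $\mathbb E_T$ for $T<T^*$.

Let $C_0$ satisfy $\|\nabla w\|_\infty\le C_0k$. With $\eta_0$ from Lemma 6, put $\eta=\min(1,\eta_0/(2C_0))$. Assume that, for some $T<\min(T^*,T_0)$,

$$\int_0^Tk\,dt\le\eta,\qquad\sup_{t\le T}\|v\|_{\mathcal B}\le V.\tag{4.2}$$

We will choose $V$, and then $\varepsilon$, so that both bounds improve. Only constants written $C_V$ depend on $V$. We often use the following consequence of (1.3):

$$\mu^{-1/2}E_0^{\alpha}\le C\varepsilon^\alpha\qquad(0<\alpha\le\tfrac12).\tag{4.3}$$

### Step 1. The fluid density

The function $\phi=\log q$ satisfies

$$\phi_t+v\cdot\nabla\phi+\nu^{-1}\big(P(e^\phi)-\overline{P(q)}\big)=-\operatorname{div}w.\tag{4.4}$$

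Put $m_0=\|\phi\|_\infty$ and $m_1=\|\nabla\phi\|_p$. Let $\phi_1,\phi_2$ be the values of $\phi$ along two trajectories of $v$. Since $P$ is increasing,

$$\frac d{dt}|\phi_1-\phi_2|+\nu^{-1}|P(e^{\phi_1})-P(e^{\phi_2})|\le Ck.$$

So the oscillation of $\phi$ is bounded. Since $\int q=1$, $\phi$ vanishes somewhere, and $m_0$ is at most its oscillation. Thus $C^{-1}\le q\le C$. The pressure term is now at least $c\mu^{-1}|\phi_1-\phi_2|$, so

$$m_0(t)\le Ce^{-ct/\mu}+C\int_0^te^{-c(t-s)/\mu}k(s)\,ds,\qquad\int_0^T\frac{m_0}\mu\,dt\le C.\tag{4.5}$$

Differentiating (4.4) in space produces the damping coefficient $\nu^{-1}qP'(q)\ge c/\mu$. The $L^p$ transport estimate gives

$$m_1'+\frac c\mu m_1\le C\|\nabla v\|_\infty m_1+Ck.$$

By (2.2), applied to $P(q)-P(1)$,

$$\|\nabla v\|_\infty\le Ck+C\mu^{-1}(m_0\log K+m_1/K).$$

Take $K=K_0(e+m_1)$, with $K_0$ a large constant. The term containing $m_1^2/K$ is then absorbed by the damping, and

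$$m_1'+\frac c{2\mu}m_1\le C\Big(k+\frac{m_0}\mu\Big)(e+m_1)\log(e+m_1).$$

By (4.2) and (4.5), $\log\log(e+m_1)$ is bounded. The right side is therefore at most $C(k+m_0/\mu)$. Using (4.5) again and decreasing $c$, we obtain

$$\|\phi(t)\|_{W^{1,p}}\le Ce^{-ct/\mu}+C\int_0^te^{-c(t-s)/\mu}k(s)\,ds\le C.\tag{4.6}$$

Elliptic regularity gives $\|z\|_{W^{2,p}}\le Cm_1/\mu$. Since $\Pi(q)$ is comparable to $(q-1)^2$, also $\|z\|_2\le CE^{1/2}/\mu$. By (4.6) and (2.1),

$$\int_0^T\|\nabla^2v\|_p\,dt\le C,\qquad\|z(t)\|_{W^{1,\infty}}\le C\mu^{-1}E(t)^{\theta/2}.\tag{4.7}$$

Finally, $\|q_t\|_{H^{-1}}\le C\|qv\|_2\le C$. Hence $q\in\mathcal Q_R$, with $R$ independent of $T$, $\mu$ and $V$.

### Step 2. The particles

By (4.3) and (4.7), $\|\nabla z\|_\infty\le\eta_0/2$ for small $\varepsilon$. By the choice of $\eta$, the integral of $\|\nabla v\|_\infty$ over any subinterval of length at most one is at most $\eta_0$. Lemma 6 gives

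$$\|\nabla u(t)\|_\infty\le Ce^{-t/2}+\int_0^te^{-(t-s)/2}\|\nabla v(s)\|_\infty\,ds.\tag{4.8}$$

By (4.7), $\|\nabla u\|_\infty$ is bounded in $L^1(0,T)\cap L^\infty(0,T)$. Thus $X(t,\cdot)$ is uniformly bi-Lipschitz, and

$$C^{-1}\le j\le C,\qquad\|\rho(t)\|_r\le C\|\rho_0\|_r.\tag{4.9}$$

### Step 3. Decay of the energy

The total momentum is zero, so

$$(1+\bar\rho)\bar v=-\int(\rho+q)(v-\bar v)-\int\rho(u-v).$$

Also $\int\rho|h|^2\le\|\rho\|_p\|h\|_2\|h\|_{p^*}\le C\|h\|_{H^1}^2$ for any $h$. With Poincaré's inequality, these facts give

$$\|v\|_{H^1}^2+\int\rho|u|^2\le CD.\tag{4.10}$$

Let $b=\nabla\Delta^{-1}(q-1)$ and $\mathcal I=\int qv\cdot b$. Then

$$|\mathcal I|\le CE,\qquad\|\nabla b\|_\infty\le C,\qquad\|b\|_{H^1}\le C\|q-1\|_2,\qquad\|b_t\|_2\le C\|v\|_2.$$

The momentum equation gives

$$\mathcal I'=\int(P(q)-P(1))(q-1)-\nu\int(q-1)\operatorname{div}v+\int\rho(u-v)\cdot b+\int qv\otimes v:\nabla b+\int qv\cdot b_t.$$

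The first term is at least $c\|q-1\|_2^2$. The next two are bounded in absolute value by $C(\mu D)^{1/2}\|q-1\|_2$, and the last two by $CD$. Hence

$$\mathcal I'\ge c\|q-1\|_2^2-C\mu D.$$

For a small constant $\alpha>0$, the function $\tilde E=E-\alpha\mathcal I/\mu$ lies between $E/2$ and $3E/2$. By (4.10), there is $c_1>0$ such that

$$\tilde E'\le-\tfrac12D-\frac{c\alpha}\mu\|q-1\|_2^2\le-\tfrac14D-\frac{c_1}\mu\tilde E.$$

Therefore

$$E(t)\le3E_0e^{-c_1t/\mu},\qquad\int_0^Te^{c_1t/\mu}D\,dt\le6E_0.\tag{4.11}$$

### Step 4. The source in (4.1)

Set $\omega=c_2/\mu$. Choose $c_2\le\theta c_1/4$ so small that $\omega\le\min(c_0\mu,1/4)$ for all $\mu\ge\mu_0$. Write

$$[h]_Y=\|\psi e^{\omega t}h\|_{L^2(0,T;Y)},\qquad N=[\nabla^2w]_{L^p}<\infty,\qquad e_0=E_0^{\theta/2}\le C.$$

By (4.7), (4.10) and (4.11),

$$[v]_{L^2}+[z]_{W^{1,\infty}}+[w]_{L^2}\le Ce_0.$$

Applying (2.1) to $w$, and Hölder's inequality in time, gives

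$$[v]_{W^{1,\infty}}\le Ce_0^\theta(1+N)^{1-\theta}.\tag{4.12}$$

Since $\|z_t\|_p\le C\|q_t\|_p\le C\|v\|_{W^{1,\infty}}$, we have

$$\|\rho v\|_p+\|qv\cdot\nabla v\|_p+\|qz_t\|_p\le C(1+V)\|v\|_{W^{1,\infty}}.$$

For the term $\rho u$, integrate (2.5):

$$\dot X(t)=e^{-t}u_0+\int_0^te^{-(t-s)}v(s,X(s))\,ds.\tag{4.13}$$

By (4.9),

$$\|\rho u(t)\|_p\le Ce^{-t}\|\rho_0u_0\|_p+C\int_0^te^{-(t-s)}\|v(s)\|_\infty\,ds.$$

Here $\|\rho_0u_0\|_p\le Ce_0$, by (2.1) and the bound $\|\rho_0u_0\|_1\le CE_0^{1/2}$. The part of the integral with $s\le1/\mu$ is at most $Ce^{-t}[v]_{L^\infty}$, by Cauchy–Schwarz and $a<1/2$. For $s>1/\mu$ we have $\psi(s)=1$, and Young's convolution inequality applies. Thus

$$[\rho u]_{L^p}\le Ce_0+C[v]_{L^\infty}.$$

Together with (4.12), these estimates give

$$[g]_{L^p}\le C(1+V)e_0^\theta(1+N)^{1-\theta}.$$

By (2.1) and (4.7), $\|w(0)\|_{\mathcal B}\le Ce_0$. Lemma 5 now gives $N\le C_V(1+N)^{1-\theta}$. Hence $N\le C_V$, and

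$$[g]_{L^p}\le C_Ve_0^\theta.\tag{4.14}$$

### Step 5. Closing the bootstrap

We have $|\bar w|=|\bar v|\le CE^{1/2}$. By Lemma 5, (4.7), (4.11) and (4.14),

$$\sup_{t\le T}e^{\omega t}\|v\|_{\mathcal B}+\mu^{1/2}N\le C_*+C_V\mu^{-1/2}e_0^\theta.\tag{4.15}$$

The constant $C_*$ is independent of $V$, and we may assume $C_*\ge\|v_0\|_{\mathcal B}$. Fix $V=C_*+2$.

Split $w=w^1+w^2$. Here $w^1$ solves the homogeneous linear equation with datum $w(0)$, and $w^2$ has source $g$ and zero datum. Apply Lemma 5 to $w^1$ with rate $c_0\mu$, and to $w^2$ with rate $\omega$. Since

$$\|\psi^{-1}e^{-c_0\mu t}\|_{L^2(0,\infty)}\le C\mu^{-1/2},\qquad\|\psi^{-1}e^{-\omega t/2}\|_{L^2(0,\infty)}\le C\mu^{1/2},\tag{4.16}$$

Cauchy–Schwarz gives

$$\int_0^Tk\,dt\le C\mu^{-1}e_0+C\mu^{-1/2}[g]_{L^p}\le C_V\mu^{-1/2}e_0^\theta.$$

By (4.3), $\mu^{-1/2}e_0^\theta\le C\varepsilon^{\theta^2/2}$. For small $\varepsilon$, we therefore obtain (4.2) with $\eta/2$ and $V-1$ in place of $\eta$ and $V$.

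By continuity, all the estimates hold for every $T<\min(T^*,T_0)$. Formula (4.13), with (4.7) and $|\bar v|\le C$, bounds $\|u\|_\infty$. All four norms in Proposition 7 are thus bounded, and $T^*\ge T_0$.

### Step 6. Asymptotics

By (4.15) and (4.16), $\int_0^{T_0}e^{\omega t/2}k\,dt\le C$. Then (4.6) gives $\|q-1\|_{W^{1,p}}\le Ce^{-ct/\mu}$. After decreasing $c$,

$$\int_0^{T_0}e^{ct/\mu}\|\nabla^2v\|_p\,dt\le C,\qquad|\bar v(t)|\le Ce^{-ct/\mu}.$$

The decay of $\|u\|_{W^{1,\infty}}$ follows from (4.8) and (4.13). The decay of $\|v\|_{\mathcal B}$ is contained in (4.15).

Let $T_0=\infty$. Since $\dot X=u(t,X)$ and $\dot J=GJ$, the maps $X(t,\cdot)$ converge in $W^{1,\infty}$ to a bi-Lipschitz map $X_\infty$. So $\rho(t)$ converges weakly in $L^p$ to

$$\rho_\infty=(\rho_0/\det\nabla X_\infty)\circ X_\infty^{-1}.$$

Also $\|\rho(t)\|_p^p=\int\rho_0^pj^{1-p}\,dy\to\|\rho_\infty\|_p^p$, so the convergence is strong. ∎

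## 5. Proof of Theorem 2

We keep $v_\infty=0$. Constants may now depend on $\mu$, $s$ and the data. Let $\Lambda=(1-\Delta)^{1/2}$. We use the usual Moser product and composition estimates, and the following Kato–Ponce commutator estimates; see [T, §3.6] and [KPV]. For $\mathcal P=\Lambda^m$ or $\Lambda^{m-1}\partial_i$ with $m>1$,

$$\|[\mathcal P,f]h\|_2\le C\big(\|f\|_{W^{1,\infty}}\|h\|_{H^{m-1}}+\|f\|_{H^m}\|h\|_\infty\big),$$

$$\|[\Lambda^s,f]h\|_2\le C\big(\|f\|_{W^{1,p}}\|\Lambda^{s-1}h\|_{p^*}+\|\Lambda^sf\|_{p^*}\|h\|_p\big).$$

**Three energy estimates.** If $h_t+\operatorname{div}(hU)+\alpha h=F$ with a constant $\alpha\ge0$, the first commutator estimate gives

$$\frac d{dt}\|h\|_{H^m}+\alpha\|h\|_{H^m}\le C\|U\|_{W^{1,\infty}}\|h\|_{H^m}+C\|h\|_\infty\|U\|_{H^{m+1}}+\|F\|_{H^m}.\tag{5.1}$$

It also gives

$$\frac d{dt}\|u\|_{H^{s+2}}+\|u\|_{H^{s+2}}\le C\|u\|_{W^{1,\infty}}\|u\|_{H^{s+2}}+\|v\|_{H^{s+2}}.\tag{5.2}$$

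If $W_t+q^{-1}LW=F$, with $\log q$ bounded in $W^{1,p}$, then

$$\frac d{dt}\langle L\Lambda^sW,\Lambda^sW\rangle+c\|W\|_{H^{s+2}}^2\le C\|F\|_{H^s}^2+C\|q\|_{H^{s+1}}^2\|W\|_{W^{2,p}}^2.\tag{5.3}$$

To prove (5.3), apply $\Lambda^s$ and test with $L\Lambda^sW$. The second commutator estimate gives

$$\|[\Lambda^s,q^{-1}]LW\|_2\le C\|W\|_{H^{s+1+d/p}}+C\|q\|_{H^{s+1}}\|W\|_{W^{2,p}}.$$

Since $d/p<1$, the first term is absorbed by interpolation. The remaining multiples of $\|W\|_2^2$ are covered by the last term of (5.3).

**Local persistence.** In the proof of Proposition 7, add to $\mathcal K$ the closed convex constraint

$$\|\tilde v\|_{L^\infty H^{s+1}}+\|\tilde v\|_{L^2H^{s+2}}\le R'.$$

If $T^{1/2}R'\le1$, then (5.1) and (5.2) bound $(\rho,u,q)$ in $H^s\times H^{s+2}\times H^{s+1}$, independently of $R'$. The right side of (3.2), divided by $q$, then has $L^2H^s$ norm at most $CT^{1/2}(1+R')^2$.

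The embedding $H^{s+2}\subset W^{2,p}$ is compact, so the last term in (5.3) can be absorbed up to $C\|W\|_2^2$. By the method of continuity, (3.2) is solvable in $H^1(0,T;H^s)\cap L^2(0,T;H^{s+2})$, with

$$\|v\|_{L^\infty H^{s+1}}+\|v\|_{L^2H^{s+2}}\le C\big(\|v_0\|_{H^{s+1}}+T^{1/2}(1+R')^2\big).$$

Thus $\Phi$ preserves the constraint for $R'$ large and $T$ small. Standard linear transport and parabolic theory give continuity in $\mathcal H^s$. By uniqueness, the global strong solution stays in this class for as long as its $\mathcal H^s$ norm is bounded.

**Uniform bounds.** Fix $t_0>0$ in the interval of $\mathcal H^s$ existence. Put $n=q-1$ and

$$\ell(t)=\|u\|_{W^{1,\infty}}+\|n\|_{W^{1,p}}+\|v\|_{W^{2,p}}.$$

By Section 4, $e^{ct}\ell\in L^2(t_0,\infty)$ for some $c>0$. Also $\|w\|_{W^{2,p}}\le C\ell$, and $\|\rho\|_\infty\le C$ by (2.7) and (4.9). Define

$$Z_1=\langle L\Lambda^sw,\Lambda^sw\rangle,\qquad Z_2=\|n\|_{H^{s+1}}^2,\qquad Z_3=\|u\|_{H^{s+2}}^2,$$

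and $Y=1+\|\rho\|_{H^s}^2+Z_1+Z_2+Z_3$. Then $\|z\|_{H^{s+2}}^2\le CZ_2$ and $\|v\|_{H^{s+1}}^2\le CY$.

To estimate $z_t$, use

$$\partial_tP(q)=-\operatorname{div}(P(q)v)+(P(q)-qP'(q))\operatorname{div}v.$$

The Moser estimates then give

$$\|g/q\|_{H^s}\le C\big(\|u\|_{H^{s+1}}+\|v\|_{H^{s+1}}\big)+C\ell Y^{1/2}.$$

Next,

$$n_t+\operatorname{div}(nv)+\nu^{-1}P'(1)n=-\operatorname{div}w-\nu^{-1}(\mathcal R-\bar{\mathcal R}),$$

where $\mathcal R=P(1+n)-P(1)-P'(1)n$ satisfies $\|\mathcal R\|_{H^{s+1}}\le C\|n\|_\infty\|n\|_{H^{s+1}}$. Note also that

$$\|n\|_\infty\|v\|_{H^{s+2}}\le C\|w\|_{H^{s+2}}+C\ell Z_2^{1/2}.$$

Hence (5.1)–(5.3) give

$$
\begin{aligned}
Z_1'+c\|w\|_{H^{s+2}}^2&\le C\big(\|u\|_{H^{s+1}}^2+\|v\|_{H^{s+1}}^2\big)+C\ell^2Y,\\
Z_2'+cZ_2&\le C\|w\|_{H^{s+2}}^2+C\ell Y,\\
Z_3'+Z_3&\le C\|w\|_{H^{s+2}}^2+CZ_2+C\ell Y.
\end{aligned}
$$

Let $Z=Z_1+\alpha Z_2+\alpha^2Z_3$, with $\alpha>0$ small. Absorb the $H^{s+1}$ norms of $u$ and $v$ by interpolation between $L^2$ and $H^{s+2}$. This gives

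$$Z'+cZ+c\|v\|_{H^{s+2}}^2\le C(\ell+\ell^2)Y.\tag{5.4}$$

By (5.1) and the same interpolation,

$$\frac d{dt}\|\rho\|_{H^s}^2\le C\big(\ell+\ell^{1/(s+2)}\big)Y.$$

The functions $\ell$, $\ell^2$ and $\ell^{1/(s+2)}$ are integrable on $(t_0,\infty)$ against a growing exponential weight. Gronwall's lemma therefore bounds $Y$ uniformly, so the solution stays in $\mathcal H^s$ for all time. Then (5.4) gives exponential decay of $Z$, and $v\in L^2(0,\infty;H^{s+2})$. Since $\bar v$ also decays exponentially, the theorem follows. ∎

## 6. Breakdown

**Lemma 8.** *Let $B_0$ be supercritical with least real eigenvalue $\zeta$, and let $T=t_*(\zeta)+\tau$ with $\tau>0$. There is $\kappa>0$ with the following property. Suppose that $|B-B_0|\le\kappa$, that $A\in L^1(0,T)$, and that the solution of (2.6) has $j=\det J>0$ on $[0,T]$. Then*

$$\int_0^T|A|^2j\,dt\ge\kappa.$$

*Proof.* Write $t_*=t_*(\zeta)$, $J^0=I+(1-e^{-t})B_0$ and $j^0=\det J^0$. The first zero of $j^0$ is $t_*$, and it is simple. Define $b>0$ by $(j^0)'(t_*)=-4b$. Below, $C$ depends only on $B_0$.

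Choose $t_1<t_*$ close to $t_*$, so that $(j^0)'(t_1)<-3b$ and $h:=j^0(t_1)$ satisfies $2h/b<\min(1,\tau)$. We will impose one more smallness condition on $h$, depending only on $B_0$. The number $\kappa\le1$ is chosen after $t_1$.

Suppose that $\int_0^T|A|^2j\,dt<\kappa$.

*Up to time $t_1$.* Let $m=\min_{[0,t_1]}j^0>0$. As long as $j\ge m/2$ and $t\le t_1$,

$$\int_0^t|A|\le(2\kappa t_1/m)^{1/2}.$$

By Gronwall's lemma and a continuity argument, $(J,\dot J)$ is as close as we wish to $(J^0,\dot J^0)$ on $[0,t_1]$ when $\kappa$ is small. With $S=|J|+|\dot J|$, we can therefore arrange that

$$j(t_1)\le2h,\qquad j'(t_1)\le-3b,\qquad S(t_1)\le C.$$

*After time $t_1$.* Let $[t_1,t_2]\subset[t_1,T]$ be the maximal interval on which $j'\le-b$. Since $j>0$, we have $t_2-t_1\le2h/b$. In particular, $t_2<T$.

On this interval, Young's inequality gives

$$|A|\le\frac d{2b}|A|^2j+\frac b{2d\,j}\le\frac d{2b}|A|^2j-\frac1{2d}\frac{j'}j.$$

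By (2.6), $S'\le(2+|A|)S$. Integrating, we obtain

$$S(t)^d\le C\Big(\frac{j(t_1)}{j(t)}\Big)^{1/2}.$$

This singularity is integrable. Indeed, since $-j'\ge b$,

$$\int_{t_1}^{t_2}S^d\,dt\le\frac Cb\,j(t_1)^{1/2}\int_0^{j(t_1)}x^{-1/2}\,dx\le Ch.$$

By Cauchy–Schwarz,

$$\int_{t_1}^{t_2}j|A|\,dt\le\kappa^{1/2}\Big(\int_{t_1}^{t_2}j\,dt\Big)^{1/2}\le Ch.$$

Now differentiate the determinant twice and use (2.6):

$$j''=j\operatorname{tr}A-j'+D^2\!\det(J)[\dot J,\dot J].$$

Hence $|j''|\le Cj|A|+CS^d$, and so

$$j'(t_2)\le-3b+Ch\le-2b,$$

provided $h$ was chosen small enough. Since $t_2<T$, this contradicts the maximality of $t_2$. ∎

**Proof of Theorem 3.** Suppose $T^*>T=t_*(\zeta)+\tau$. Take $\kappa$ from Lemma 8, and let $\Omega=\{y:|\nabla u_0(y)-B_0|\le\kappa\}$. By (2.6) and (2.7), the lemma applies to almost every $y\in\Omega$. The change of variables $x=X(t,y)$ and the energy identity (2.8) give

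$$\kappa|\Omega|\le\int_0^T\!\!\int_{\mathbb T^d}|\nabla v(t,X(t,y))|^2j(t,y)\,dy\,dt=\int_0^T\|\nabla v\|_2^2\,dt\le\frac{E_0}{\min(\mu,\nu)}.$$

This contradicts (1.4). ∎

**Proof of Corollary 4.** Both classes are open. This follows from continuity of the spectrum, compactness of $\mathbb T^d$, and the fact that a simple real eigenvalue stays real under small real perturbations.

Suppose that $U$ is not subcritical. At some point $y_0$, the least real eigenvalue $\zeta$ of $B=\nabla U(y_0)$ is at most $-1$. Let $e$ be a corresponding unit eigenvector. In an orthonormal basis starting with $e$, the matrix $B$ is block triangular. Passing to $B-\eta\,e\otimes e$ replaces one copy of $\zeta$ by $\zeta-\eta$ and leaves the other eigenvalues unchanged. This matrix is supercritical for every $\eta>0$. Choose a smooth periodic field $W$ with $\nabla W(y_0)=-e\otimes e$. Then $U+\eta W$ is supercritical, which proves density.

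The map $x\mapsto kx$ preserves Lebesgue measure on $\mathbb T^d$, and $\nabla u_0(x)=\nabla U(kx)$. So neither (1.2) nor the measure in (1.4) depends on $k$.

If $U$ is subcritical, then $\det(I+\vartheta\nabla U(y))$ is positive on the compact set $[0,1]\times\mathbb T^d$. Theorem 1 with $T_0=\infty$ gives assertion 1.

If $U$ is supercritical, take $B_0=\nabla U(y_0)$ supercritical. The set in (1.4) has positive measure by continuity. Theorem 3 gives assertion 2, and also $\limsup T^*\le t_*(\zeta)$ in assertion 3.

Finally, under the hypothesis of assertion 3, condition (1.2) holds for every $T_0<t_*(\zeta)$, with some $\delta>0$. Theorem 1 then gives $\liminf T^*\ge t_*(\zeta)$. ∎
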